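\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\Pe}{P_{\rm e}}
\newcommand{\sect}[1]{\begin{center}{\large\bf #1}\end{center}}

\begin{document}

\begin{center}
{\large\bf EXACT RELIABILITY OF A CHANNEL WITH WEAK CODED\\
NOISY FEEDBACK: ZERO TRANSMISSION RATE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\normalsize
A subexponential number of messages is sent over a memoryless channel,
and the receiver may reply, with arbitrary coding, over a second noisy
channel. We show that a weak reply link increases the best error exponent
by exactly its own zero-rate sphere-packing exponent. This holds for the
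Gaussian channel and for every discrete channel with positive capacity and
zero zero-error capacity. For Gaussian links with peak energy constraints
and signal-to-noise ratios $A$ (forward) and $B$ (feedback), the exponent
equals $A/4+B/2$ for all $B\le 2A/5$. This range covers gains of up to
80\%, while noiseless feedback gives 100\%. For larger $B$ the exponent is
found to within 10\%. For Gaussian links and weak feedback it is also found
exactly for each fixed number $M\ge4$ of messages.
\end{quotation}

\sect{\S\,1. Introduction and main results}

Consider two Gaussian channels working in opposite directions,
\begin{equation}\label{chan}
y_t=x_t+\xi_t,\qquad z_t=u_t+\eta_t,\qquad t=1,\ldots,n,
\end{equation}
where all $\xi_t,\eta_t$ are independent ${\cal N}(0,1)$ variables. The
transmitter forms $x_t$ from the message $i\in\{1,\ldots,M\}$ and from
$z_1,\ldots,z_{t-1}$. The receiver forms $u_t$ from $y_1,\ldots,y_t$, and
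at time $n$ it names a message. For every message and every realization of
the noise we require
\begin{equation}\label{energy}
\sum_{t=1}^n x_t^2\le nA,\qquad \sum_{t=1}^n u_t^2\le nB .
\end{equation}
Feedback of this kind is called coded, or active. In passive feedback the
receiver only repeats $y_t$.

Let $\Pe(M,n)$ be the least achievable maximal error probability. We study
the exponent $-n^{-1}\ln\Pe(M,n)$ as $n\to\infty$. It is denoted by $F(M)$
when $M$ is fixed, and by $F$ when $M=M_n\to\infty$ with $\ln M_n=o(n)$.
Every bound stated for these quantities holds for both the upper and the
lower limit, and for every such sequence $M_n$.

Without feedback the exponent is $AM/(4(M-1))$ \cite{Sh}, which tends to
$A/4$. With noiseless feedback it is $A/2$ \cite{Pin}. The problem is to
find how much of the difference survives noise in the feedback link.

Burnashev and Yamamoto showed that some of it does, first for the binary
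symmetric channel (BSC) \cite{BY08}. For passive Gaussian feedback with
noise variance $\sigma^2$ they proved in \cite{BY12} that the gain is
positive for every $\sigma$. Their relative gain is about
$1/(56\sigma^2)$ for large $\sigma$ and 23.6\% for small $\sigma$. The
second figure was raised to 33.3\% in \cite{BY14}. Xiang and Kim \cite{XK}
obtained further lower bounds for fixed $M$.

Coded feedback was studied by Kim, Lapidoth and Weissman \cite{KLW}, mainly
for two messages and an expected forward energy constraint. They bounded
the increase of the exponent from above by $2\sqrt{B(B+1)}$. The model
(\ref{chan})--(\ref{energy}) was treated by Palacio-Baus and Devroye
\cite{PD}, who note that the exact exponent with noisy feedback is open.
As $M\to\infty$, their lower bound exceeds $A/4$ only if $B>A$, and it is
at most $2A/7$.

Our first result gives the exact exponent on an interval of values of $B$.

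\medskip
{T h e o r e m \,1}. a) {\it For all $A,B>0$
\begin{equation}\label{th1a}
\frac A4+\min\left\{\frac B2,\frac A5\right\}\le F\le
\frac A4+\min\left\{\frac B2,\frac A4\right\}.
\end{equation}
In particular,}
$$
F=\frac A4+\frac B2\qquad\mbox{\it for}\quad B\le\frac{2A}5 .
$$

b) {\it If $M\ge4$ is fixed and $B\le A/32$, then}
\begin{equation}\label{th1b}
F(M)=\frac{AM}{4(M-1)}+\frac B2 .
\end{equation}

The same addition law holds for discrete channels. As the forward channel
we now also allow any channel $W(y|x)$ with finite alphabets and positive
capacity in which every two inputs have a common output. Its zero-rate
exponent without feedback is \cite{SGB}
$$
E=\max_P\sum_{x,x'}P(x)P(x')d(x,x'),\qquad
d(x,x')=-\ln\sum_y\sqrt{W(y|x)W(y|x')} .
$$
For the Gaussian forward channel put $E=A/4$.

As the feedback link we also allow any channel $V(z|u)$ with finite
alphabets, positive transition probabilities and positive capacity. It is
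used $\lfloor\alpha t\rfloor-\lfloor\alpha(t-1)\rfloor$ times after the
$t$-th forward symbol, where $\alpha>0$. Put
$$
U=\max_P\Big[-\ln\sum_z\prod_uV(z|u)^{P(u)}\Big],\qquad
\Lambda=\max_{z,u,u'}\ln\frac{V(z|u)}{V(z|u')} .
$$
The number $U$ is the sphere-packing exponent of $V$ at zero rate, also
called its umlaut information \cite{Uml}. We describe a feedback link by
two numbers:
$$
D=\alpha U,\quad \kappa=\frac{\alpha\Lambda^2}8\quad\mbox{(discrete link)},
\qquad D=\kappa=\frac B2\quad\mbox{(Gaussian link)}.
$$

{T h e o r e m \,2}. {\it For each of these forward channels there is
$\kappa_0>0$ such that, for each of these feedback links,
\begin{equation}\label{th2}
E+D\min\left\{1,\frac{\kappa_0}{\kappa}\right\}\le F\le E+D .
\end{equation}
Thus $F=E+D$ whenever $\kappa\le\kappa_0$. For the Gaussian forward channel
one may take $\kappa_0=A/5$; for a discrete one $\kappa_0$ is given by}
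(\ref{kappa0}). {\it The bounds} (\ref{th2}) {\it also hold for the limit,
as $R\downarrow0$, of the reliability function at rate $R$.}

\medskip
{C o r o l l a r y}. a) {\it Each of these feedback links, however noisy,
strictly increases the reliability function of each of these forward
channels at all sufficiently small rates.}

b) {\it For every $p\in(0,1/2)$ there is $p_0<1/2$ with the following
property. If the forward channel is} BSC$(p)$, {\it the feedback link is}
BSC$(p_1)$, $\alpha=1$ {\it and $p_0\le p_1<1/2$, then}
$$
F=\frac14\ln\frac1{4p(1-p)}+\frac12\ln\frac1{4p_1(1-p_1)} .
$$

c) {\it If a total power $A+B=P$ is divided in advance between the two
directions of} (\ref{chan}), {\it then the best exponent lies between
$9P/28$ and $P/3$. One-way transmission gives only $P/4$.}

\medskip
{\it Remark} 1. For $B>2A/5$ Theorem 1 gives $0.45A\le F\le0.5A$, and we do
not determine the exact value there. Our results use coding at the
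receiver, so they do not give the exponent of the passive model of
\cite{BY12}.

{\it Remark} 2. The upper bound $E+D$ comes from the event that the feedback
output looks like pure noise. To attain it, no cheaper way of weakening or
falsifying the feedback may be harmful. The transmitter therefore never
decides what the receiver said. It obeys all plausible commands at once,
each in proportion to its weight. A true command then helps linearly in its
weight, while a false one harms only quadratically.

{\it Remark} 3. Adapting the code to the currently most likely messages goes
back to Berlekamp \cite{Ber}, and it was made to work with noisy feedback in
\cite{BY08,BY12}. Our receiver's rule follows the pattern of Blackwell's
approachability strategy \cite{Bl}. Feeding the transmitter independent
noise in a converse is a device from \cite{KLW}. Vectors resembling
(\ref{va}) are used in bounds for Max-Cut \cite{Car}. For adversarial
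errors, a gain of the kind in Corollary c) was shown in \cite{EKSZ}.

Below, $(\cdot,\cdot)$ and $\|\cdot\|$ are Euclidean, and $\delta_m$ is the
$m$-th coordinate vector. The letters $W,V$ also denote the transition
densities of words. For discrete alphabets integrals are sums.

The method is described in \S\,2. In \S\,3 its error probability is reduced
to an estimate for one block. That estimate is proved in \S\,4 for the
Gaussian channel and in \S\,5 for discrete channels. In \S\,6 we prove the
upper bounds and deduce the theorems.

\sect{\S\,2. Transmission/decoding method}

The method is built from repetitions of one {\it block} of length $N$. A
block has $Q\ge3$ {\it labels} $a=1,\ldots,Q$ and a finite set ${\cal M}$ of
{\it commands}. The receiver sends a command $m$ as a feedback word
$\bu_m$. The transmitter observes $\bz$ and computes an estimate $q=q(\bz)$,
which is a probability vector on ${\cal M}$. If its label is $a$, it then
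sends a word $\bx_a(q)$ of length $N$.

Each feedback word fits into the feedback uses that accompany $N$ forward
symbols. On Gaussian links the energies of the words are at most $NB$ and
$NA$. The forward output of a block has density
$$
p_a(\by|m)=\sum_q{\bf P}\{q\,|\,m\}\,W(\by|\bx_a(q)).
$$
The following lemma lets us treat both kinds of feedback link together.

\medskip
{L e m m a \,1}. {\it We have $D\le\kappa$. Given ${\cal M}$ and
$\varepsilon>0$, for all large $N$ there are words $\bu_m$ and an estimate
$q(\bz)$, taking at most $e^{\varepsilon N}$ values, such that}
\begin{equation}\label{cost}
{\bf P}\{q\,|\,m\}\le e^{-N[c_m(q)-\varepsilon]},\qquad
c_m(q)=\max\big\{0,\;D-\kappa+\kappa\|q-\delta_m\|^2\big\}.
\end{equation}

{P r o o f}. For the Gaussian link use $|{\cal M}|$ coordinates and put
$\bu_m=\sqrt{NB}\,\delta_m$. Project $\bz/\sqrt{NB}$ onto the probability
simplex, and round the result to a fixed fine grid in the simplex.
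Projection does not increase the distance to $\delta_m$. So the value $q$
requires a noise vector of length at least $\sqrt{NB}$ times the difference
between $\|q-\delta_m\|$ and the mesh. The tail bound for a $\chi^2$
variable of fixed dimension gives (\ref{cost}).

For a discrete link let $P^*$ attain $U$. Let $(C_m)_{m\in{\cal M}}$ be a
column of independent letters with law $P^*$. For a probability vector $q$,
Hoeffding's lemma gives
$$
{\bf E}\sum_z\prod_mV(z|C_m)^{q_m}\le
\sum_z\exp\Big\{{\bf E}\ln V(z|C_m)+\frac{\Lambda^2\|q\|^2}8\Big\}
=e^{-U+\Lambda^2\|q\|^2/8}.
$$
For $q=\delta_m$ the left side is 1, so $D\le\kappa$. Let $\bu_m$ be the
rows of a matrix in which each column occurs
$\lfloor\lfloor\alpha N\rfloor\cdot(\mbox{its probability})\rfloor$ times.
By Jensen's inequality, uniformly in $q$,
\begin{equation}\label{list}
\sum_{\bz}\prod_mV(\bz|\bu_m)^{q_m}\le e^{-N(D-\kappa\|q\|^2)+O(1)} .
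\end{equation}

Put $\ell_m=N^{-1}\ln V(\bz|\bu_m)$, and let $q(\bz)$ maximize
$(q,\ell)-\kappa\|q\|^2$ over the simplex. It takes polynomially many
values, because $\ell$ does. The optimality condition is
$\ell_m-2\kappa q_m\le(q,\ell)-2\kappa\|q\|^2$ for every $m$, that is,
$$
V(\bz|\bu_m)\le e^{2\kappa N(q_m-\|q\|^2)}\prod_{m'}V(\bz|\bu_{m'})^{q_{m'}} .
$$
Sum this over all $\bz$ with $q(\bz)=q$ and apply (\ref{list}). The
resulting exponent is
$D+\kappa\|q\|^2-2\kappa q_m=D-\kappa+\kappa\|q-\delta_m\|^2$.
$\qquad\triangle$

\medskip
{\bf Transmission}. Let $K=\lfloor(n/N-1)/2\rfloor$. Give each message $i$ a
sequence of labels $h_1(i),\ldots,h_K(i)$ such that any two sequences agree
in at most $2K/Q$ places. By Hoeffding's inequality and greedy selection,
this is possible if
\begin{equation}\label{GV}
\ln M\le 2K/Q^2 .
\end{equation}
When $M$ is fixed we take instead $Q=M$ and $h_k(i)=i$.

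Divide the time into intervals of length $N$, numbered $0,1,\ldots,2K$. The
odd intervals form one {\it stream} of $K$ blocks, and the positive even
intervals form another. In the $k$-th block of either stream the
transmitter uses the label $h_k(i)$.

The command for a block is sent during the preceding interval. It is a
function, specified in \S\,3, of the earlier forward outputs of the same
stream, all of which are known by then. Given the message, the two streams
are independent. The constraints (\ref{energy}) hold for every noise
realization.

{\bf Decoding}. The receiver chooses the message of largest likelihood,
given the forward outputs of both streams.

\sect{\S\,3. Choice of commands and error probability $\Pe$}

For a pair of distinct labels $e=\{a,b\}$ put $\pi_e=(\delta_a+\delta_b)/2$.
Let ${\cal P}$ be the convex hull of all $\pi_e$. All coordinates of a
vector in ${\cal P}$ are at most $1/2$. For a probability vector $\mu$ on
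the labels put
$$
Z_m(\mu)=\int\prod_{a:\,\mu_a>0}p_a(\by|m)^{\mu_a}\,d\by .
$$
By H\"older's inequality, $Z_m(\mu)\le1$ and $\ln Z_m(\mu)$ is convex in
$\mu$. Call $G>0$ {\it attainable with $Q$ labels} if for every
$\varepsilon>0$ there is a block such that
\begin{equation}\label{att}
\min_mZ_m(\mu)\le e^{-N(G-\varepsilon)}\qquad\mbox{for all }\mu\in{\cal P}.
\end{equation}

{P r o p o s i t i o n \,1}. {\it If $G$ is attainable with $Q$ labels for
every $Q\ge3$, then $F\ge G$, and the reliability function has limit at
least $G$ as $R\downarrow0$. If $G$ is attainable with $M$ labels, then
$F(M)\ge G$.}

\medskip
{P r o o f}. Fix a block satisfying (\ref{att}) and put
$g=N(G-2\varepsilon)>0$. For a distribution $w$ on pairs of distinct labels
and $s\ge1$ let
$$
I_s(w,m)=\int\Big(\sum_{\{a,b\}}w_{\{a,b\}}
\big[p_a(\by|m)p_b(\by|m)\big]^{1/(2s)}\Big)^sd\by .
$$
This function is continuous in $w$. As $s\to\infty$, power means decrease to
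the geometric mean, so $I_s(w,m)$ decreases to $Z_m(\sum_ew_e\pi_e)$. Hence
the open sets $\{w:\min_mI_s(w,m)<e^{-g}\}$ increase with $s$ and cover the
compact simplex of all $w$. We fix $s$ for which one of them is the whole
simplex. This $s$ does not depend on $M$ or $n$.

Consider one stream, with outputs $\by_k$ and commands $m_k$. Put
$$
L_i^{(k)}=\prod_{l\le k}p_{h_l(i)}(\by_l|m_l),\qquad
\Phi_k=\sum_{i<j}\big[L_i^{(k)}L_j^{(k)}\big]^{1/(2s)}e^{g\,n_{ij}(k)/s},
$$
where $n_{ij}(k)$ is the number of $l\le k$ with $h_l(i)\ne h_l(j)$. The
number $L_i^{(k)}$ is the likelihood of message $i$ after $k$ blocks.

Divided by their sum, the terms of $\Phi_{k-1}$ form a distribution on pairs
of messages. Let $\omega$ be the mass of the pairs with $h_k(i)\ne h_k(j)$.
Let $w$ be the conditional distribution of $\{h_k(i),h_k(j)\}$ on those
pairs. The receiver sends a command $m_k$ that minimizes $I_s(w,\cdot)$. If
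$\Phi_{k-1}=0$ or $\omega=0$, any command will do. Minkowski's inequality
gives
$$
\Big(\int\Phi_k^s\,d\by_k\Big)^{1/s}\le
\Phi_{k-1}\Big[(1-\omega)+\omega\,e^{g/s}I_s(w,m_k)^{1/s}\Big]\le\Phi_{k-1}.
$$
So the integral of $\Phi_K^s$ over all outputs of the stream is at most
$\Phi_0^s\le M^{2s}$. Since $n_{ij}(K)\ge K(1-2/Q)$, we obtain
$$
\int\max_{i<j}\sqrt{L_i^{(K)}L_j^{(K)}}\le M^{2s}e^{-gK(1-2/Q)} .
$$

The full likelihood $L_i$ is the product of the likelihoods in the two
streams. If the decoder chooses $j$, then $L_i\le\sqrt{L_iL_j}$ for all
$i\ne j$. The sum of all conditional error probabilities is therefore at
most
$$
M\int\max_{i<j}\sqrt{L_iL_j}\le M^{4s+1}e^{-2gK(1-2/Q)} .
$$
Suppose $\ln M\le nR$ with $R<1/(NQ^2)$. Then (\ref{GV}) holds for large
$n$, and the exponent is at least $(1-2/Q)(G-2\varepsilon)-(4s+1)R$. Let
$R\downarrow0$, then $\varepsilon\downarrow0$ and $Q\to\infty$. For fixed
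$M=Q$ we have $n_{ij}(K)=K$, and the factor $1-2/Q$ is absent.
$\qquad\triangle$

\medskip
It remains to bound $Z_m(\mu)$. For estimates $q_1,\ldots,q_Q$, one for each
label, put
$$
J=J(\mu;q_1,\ldots,q_Q)=-\frac1N\ln\int\prod_{a:\,\mu_a>0}
W(\by|\bx_a(q_a))^{\mu_a}d\by .
$$
Apply the inequality $(\sum_q r_q)^{\mu_a}\le\sum_q r_q^{\mu_a}$ to each
$p_a$. With Lemma 1 this gives
\begin{equation}\label{basic}
-\frac1N\ln Z_m(\mu)\ge\inf_{q_1,\ldots,q_Q}
\Big[J+\sum_a\mu_ac_m(q_a)\Big]-(Q+1)\varepsilon .
\end{equation}

When the commands are pairs, only two kinds of $\mu$ need to be checked.
Call a permutation of $(1/2,1/4,1/4,0,\ldots,0)$ a {\it triple}.

\medskip
{L e m m a \,2}. {\it Let ${\cal M}$ be the set of pairs of labels. Suppose
that $Z_e(\pi_e)\le\zeta$ for every pair $e$, and $Z_e(\mu)\le\zeta$ for
every pair $e$ and every triple $\mu$. Then $\min_eZ_e(\mu)\le\zeta$ on
${\cal P}$.}

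\medskip
{P r o o f}. For $e'\ne e''$ the vector $(\pi_{e'}+\pi_{e''})/2$ is a triple
or the mean of two triples. Write $\mu=\sum w_{e'}\pi_{e'}$, and let $e$
have the largest weight. If $w_e>1/2$, then
$$
\mu=(2w_e-1)\pi_e+\sum_{e'\ne e}2w_{e'}\,\frac{\pi_e+\pi_{e'}}2 .
$$
If $w_e\le1/2$, then $w$ is a mixture of uniform distributions on two
distinct pairs. In both cases $\mu$ is a mixture of $\pi_e$ and triples, and
the convexity of $\ln Z_e$ applies. $\qquad\triangle$

\sect{\S\,4. Values $Z_m(\mu)$ for the Gaussian channel}

If $\bx_a=\sqrt{NA}\,\bv_a$ with unit vectors $\bv_a$, then
\begin{equation}\label{JG}
J=\frac A2\Big(1-\Big\|\sum_a\mu_a\bv_a\Big\|^2\Big).
\end{equation}
The transmitter should thus keep the weighted mean of the signals small. In
the next lemma the command is the weight vector itself.

\medskip
{L e m m a \,3}. {\it Let ${\cal M}$ be a finite subset of ${\cal P}$. There
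are unit vectors $\bv_a(q)\in\mathbb R^{2Q}$ such that, for every
$\mu\in{\cal M}$ and all probability vectors $q_1,\ldots,q_Q$ on
${\cal M}$,}
\begin{equation}\label{key}
\Big\|\sum_a\mu_a\bv_a(q_a)\Big\|^2\le\frac1{10}+
\frac25\sum_a\mu_a\|q_a-\delta_\mu\|^2 .
\end{equation}

{P r o o f}. {\bf 1. The signals}. To each command $m$ and label $a$ we will
attach an {\it instruction} $\gamma_a^m\in\mathbb R^Q$. It has nonnegative
coordinates, $\gamma^m_{aa}=0$ and $\|\gamma^m_a\|\le1$. Put
$$
\hat q=\frac q{\max\{\|q\|,1/2\}},\qquad
\beta_{ak}=\Big(\sum_m\hat q_m^2(\gamma_{ak}^m)^2\Big)^{1/2}.
$$
Then $\beta_{aa}=0$ and $\|\beta_a\|\le\|\hat q\|\le1$. With an orthonormal
basis $\{\bs_a,\boldsymbol f_a\}$ of $\mathbb R^{2Q}$, define
\begin{equation}\label{va}
\bv_a(q)=\frac1{\sqrt5}\Big(2\bs_a-\sum_k\beta_{ak}\bs_k+
\sqrt{1-\|\beta_a\|^2}\,\boldsymbol f_a\Big).
\end{equation}

Fix $\mu\in{\cal M}$, put $S=\|\mu\|^2$, and compute each $\beta_a$ from
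$q_a$. For $a\ne b$ we have
$$
5(\bv_a,\bv_b)=(\beta_a,\beta_b)-2\beta_{ab}-2\beta_{ba},\qquad
2(\beta_a,\beta_b)\le\|\beta_a\|^2-\beta_{ab}^2+\|\beta_b\|^2-\beta_{ba}^2 .
$$
Consequently
$$
5\Big\|\sum_a\mu_a\bv_a\Big\|^2\le5S+\sum_a\mu_aH_a,\qquad
H_a=\sum_{k\ne a}\mu_k\big(\|\beta_a\|^2-\beta_{ak}^2-4\beta_{ak}\big).
$$
Call a number $K_a$ {\it admissible} if $H_a\le2\|q-\delta_\mu\|^2-K_a$ for
every estimate $q$ of label $a$. To prove (\ref{key}) it suffices to find
admissible numbers with
\begin{equation}\label{goal}
\sum_a\mu_aK_a\ge5S-\frac12 .
\end{equation}

{\bf 2. Admissible numbers}. Fix $a$, and write $\gamma=\gamma_a^\mu$ and
$t=\hat q_\mu\in[0,1]$. Let $\rho$ be $\mu$ with its $a$-th coordinate
replaced by zero, and put $r=1-\mu_a\in[1/2,1]$. Whatever the instructions
of the other commands are,
$$
\beta_{ak}\ge t\gamma_k,\qquad
\|\beta_a\|^2\le\|\hat q\|^2-t^2(1-\|\gamma\|^2).
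$$
Therefore
\begin{equation}\label{Ha}
H_a\le r\|\hat q\|^2-tX-t^2Y,\qquad X=4(\rho,\gamma),\quad
Y=\sum_k\rho_k\gamma_k^2+r(1-\|\gamma\|^2).
\end{equation}
We claim that
\begin{equation}\label{psi}
2\|q-\delta_\mu\|^2+r(1-\|\hat q\|^2)\ge\psi(t):=\frac{(1-t)(5+t)}2
=\frac52-2t-\frac{t^2}2 .
\end{equation}
If $\|q\|\le1/2$, then $q=\hat q/2$, and the left side is
$2-2t+\|\hat q\|^2/2+r(1-\|\hat q\|^2)\ge5/2-2t$. If $\|q\|\ge1/2$, the left
side is $2-4t\|q\|+2\|q\|^2$. For $t\le1/2$ this is at least $5/2-2t$. For
$t\ge1/2$ it is at least $2-2t^2\ge\psi(t)$. This proves (\ref{psi}).

By (\ref{Ha}) and (\ref{psi}), a number $K_a$ is admissible if
\begin{equation}\label{adm}
K_a+r\le\psi(t)+tX+t^2Y\qquad\mbox{for all }t\in[0,1].
\end{equation}
We need two consequences of this criterion.

(i) {\it If $\|\gamma\|=1$, then $K_a=\min\{X+Y,5/2\}-r$ is admissible.}
Here $Y\le\max_k\rho_k\le1/2$. With $c=\min\{X+Y,5/2\}$, the right side of
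(\ref{adm}) is at least
$$
\psi(t)+tc-t(1-t)Y\ge\frac52(1-t)+tc\ge c .
$$

(ii) {\it For the proportional instruction
$\gamma=\rho/\max\{\|\rho\|,r/2\}$, the number $K_a=4\|\rho\|^2/r$ is
admissible provided $K_a+r\le5/2$.}

First let $\|\rho\|\le r/2$. Then $K_a=r\|\gamma\|^2$, $X=2r\|\gamma\|^2$
and $Y\ge r(1-\|\gamma\|^2)$. The right side of (\ref{adm}) minus the left
side is at least
$$
\psi(t)-r\big[1-t^2+\|\gamma\|^2(1-t)^2\big]\ge\psi(t)-2(1-t)\ge0 .
$$
Now let $r/2<\|\rho\|\le r$. Then $\|\gamma\|=1$ and $X=4\|\rho\|$. By the
Cauchy--Schwarz inequality, $Y=\sum_k\rho_k^3/\|\rho\|^2\ge\|\rho\|^2/r$.
Hence
$$
X+Y-r-K_a\ge(3\|\rho\|-r)(r-\|\rho\|)/r\ge0,
$$
and (i) applies.

{\bf 3. The instructions}. Number the labels so that $\mu_1$ is the largest
weight.

C a s e \,1: $\mu_1\le9/25$. Give every label the proportional instruction.
The proviso in (ii) holds, because $4\|\rho\|^2/r+r\le4\mu_1+1<5/2$. By
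Jensen's inequality and the bound $\mu_a/(1-\mu_a)\le9/16$,
$$
\sum_a\mu_aK_a=4\sum_a\frac{\mu_a(S-\mu_a^2)}{1-\mu_a}\ge
\frac{4S}{1-S}-\frac{9S}4 .
$$
The last expression minus $(5S-1/2)$ equals $(29S^2-15S+2)/(4(1-S))$. This
is positive, since $15^2<8\cdot29$.

C a s e \,2: $9/25<\mu_1\le1/2$. Put $T=S-\mu_1^2$. The other weights are at
most $\mu_1$ and add up to $1-\mu_1\in[\mu_1,2\mu_1]$. So
$T\le\mu_1^2+(1-2\mu_1)^2$. The identity
$$
(1-\mu_1)\Big(5\mu_1-\frac12\Big)-4\big[\mu_1^2+(1-2\mu_1)^2\big]
=\Big(\frac12-\mu_1\Big)(25\mu_1-9)
$$
then shows that
\begin{equation}\label{Tb}
\frac{4T}{1-\mu_1}\le5\mu_1-\frac12 .
\end{equation}
Give label 1 the proportional instruction. By (\ref{Tb}) the proviso in (ii)
holds, so $K_1=4T/(1-\mu_1)$ is admissible. Give every other label the
instruction $\gamma=\delta_1$. By (i), $K_a=5\mu_1-1+\mu_a$ is admissible.
Thus
$$
\sum_a\mu_aK_a=\frac{4\mu_1T}{1-\mu_1}+(1-\mu_1)(5\mu_1-1)+T,
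$$
and
$$
\sum_a\mu_aK_a-\Big(5S-\frac12\Big)=
(1-2\mu_1)\Big[5\mu_1-\frac12-\frac{4T}{1-\mu_1}\Big]\ge0 .
$$
So (\ref{goal}) holds in both cases. $\qquad\triangle$

\medskip
{P r o p o s i t i o n \,2}. {\it For the Gaussian forward channel and any
feedback link with $\kappa\le A/5$, the value $A/4+D$ is attainable with any
number $Q\ge3$ of labels.}

\medskip
{P r o o f}. Choose a finite set ${\cal M}\subset{\cal P}$ such that every
$\mu'\in{\cal P}$ is coordinatewise at least $(1-\varepsilon)\mu$ for some
$\mu\in{\cal M}$. Such a set is obtained by rounding the coefficients in
$\mu'=\sum w_e\pi_e$ down to a fine grid and normalizing. By convexity
$Z_\mu(\mu')\le Z_\mu(\mu)^{1-\varepsilon}$, so it suffices to bound
$Z_\mu(\mu)$.

Put $\tau=5\kappa/A\le1$. Take $Q$ further orthonormal vectors
$\boldsymbol g_a$, orthogonal to all the vectors of Lemma 3, and let
$$
\bx_a(q)=\sqrt{NA}\,\big(\sqrt\tau\,\bv_a(q)+\sqrt{1-\tau}\,\boldsymbol g_a\big).
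$$
From (\ref{JG}), (\ref{key}) and $\|\mu\|^2\le1/2$ we get
$$
J\ge\frac A2\Big[\frac{1-\tau}2+\frac{9\tau}{10}-
\frac{2\tau}5\sum_a\mu_a\|q_a-\delta_\mu\|^2\Big]
=\frac A4+\kappa-\kappa\sum_a\mu_a\|q_a-\delta_\mu\|^2 .
$$
Hence $J+\sum_a\mu_ac_\mu(q_a)\ge A/4+D$, and (\ref{basic}) completes the
proof. $\qquad\triangle$

\medskip
{P r o p o s i t i o n \,3}. {\it If both links are Gaussian, $M\ge4$ and
$B\le A/32$, then the value $AM/(4(M-1))+B/2$ is attainable with $M$
labels.}

\medskip
{P r o o f}. The commands are pairs, but we change the feedback code. Let
${\cal H}$ be the space of functions on pairs whose sum over the pairs
containing any given label is zero. It is nonzero for $M\ge4$. Let
$\boldsymbol r_e$ be the normalized projection of $\delta_e$ onto
${\cal H}$. For each $a$, the $M-1$ unit vectors $\boldsymbol r_{\{a,k\}}$
add up to zero, and by symmetry they form a regular simplex.

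Put $\bu_e=\sqrt{NB}\,\boldsymbol r_e$. As the estimate use the projection
$\bw$ of $\bz/\sqrt{NB}$ onto the unit ball, rounded to a fine grid in the
ball. As in Lemma 1, the bounds (\ref{cost}) and (\ref{basic}) hold with
$c_e(\bw)=B\|\bw-\boldsymbol r_e\|^2/2$.

Let $\bs_1,\ldots,\bs_M$ be unit vectors with $(\bs_a,\bs_k)=-c$, where
$c=1/(M-1)\le1/3$. Write
$$
\bs_k=-c\,\bs_a+\sqrt{1-c^2}\,\boldsymbol\sigma_{ak},\qquad k\ne a .
$$
The unit vectors $\boldsymbol\sigma_{ak}$ are orthogonal to $\bs_a$ and also
form a regular simplex. So there is a linear map $T_a$ that takes
$\boldsymbol r_{\{a,k\}}$ to $\boldsymbol\sigma_{ak}$, is isometric on the
span of these vectors, and vanishes on its orthogonal complement. Label $a$,
with estimate $\bw_a$, sends $\sqrt{NA}\,\bv_a$, where
$$
\bv_a=\theta_a\bs_a-\lambda T_a\bw_a,\qquad
\theta_a=\sqrt{1-\lambda^2\|T_a\bw_a\|^2},\qquad
\lambda=\frac{2B}{A\sqrt{1-c^2}}<\frac1{15}.
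$$

Let $e=\{a,b\}$, and put $t=(\bw_a+\bw_b,\boldsymbol r_e)$ and
$\rho=\|\bw_a\|^2+\|\bw_b\|^2$. We have
$(T_a\bw_a,\bs_b)=\sqrt{1-c^2}\,(\bw_a,\boldsymbol r_e)$ and
$1-\theta_a\le\lambda^2\|\bw_a\|^2$. Hence
$$
(\bv_a,\bv_b)\le-c-\lambda\sqrt{1-c^2}\,t+\lambda^2\rho\Big(c+\lambda+\frac12\Big)
\le-c-\frac{2B}A\,t+\frac BA\,\rho ,
$$
since $c+\lambda+1/2\le1$ and $\lambda^2\le B/A$. For $\mu=\pi_e$ the bracket
in (\ref{basic}) is therefore
$$
\frac A4\big[1-(\bv_a,\bv_b)\big]+\frac B4(2-2t+\rho)\ge\frac{A(1+c)}4+\frac B2 .
$$

Now let $\mu$ be a triple. Then $\|\sum\mu_a\bs_a\|^2=(3-5c)/8$, and
$\|\bv_a-\bs_a\|^2\le\lambda^2+\lambda^4<1/14^2$. So
$$
\Big\|\sum_a\mu_a\bv_a\Big\|^2\le\frac{3-5c}8+\frac{\sqrt{3/8}}7+\frac1{196}
<\frac{3-5c}8+\frac3{32}.
$$
By (\ref{JG}), $J\ge A(1+c)/4+A/64\ge A(1+c)/4+B/2$. Since $1+c=M/(M-1)$,
Lemma 2 completes the proof. $\qquad\triangle$

\sect{\S\,5. Values $Z_m(\mu)$ for a discrete channel}

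Let $P$ attain $E>0$, and use only inputs from the support of $P$. Put
$\varphi(x,x')=d(x,x')-E$ and $\varphi_0=\max|\varphi|$. The optimality of
$P$ gives $\sum_{x'}P(x')\varphi(x,x')=0$ for each such input $x$. Hence
$$
\Gamma(x|x')=P(x)\big[1+\varphi(x,x')/\varphi_0\big]
$$
is a transition matrix that preserves $P$. If its input has law $P$, the
mean distance $d$ between its input and its output is $E+\Delta$, where
$$
\Delta=\frac1{\varphi_0}\sum_{x,x'}P(x)P(x')\varphi(x,x')^2 .
$$
We have $\Delta>0$, because $\varphi(x,x)=-E$. Thus $\Gamma$ produces a
letter with the usual distribution that is, on average, unusually far from a
given letter.

Next let $X_1,X_2,X_3$ be independent with law $P$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{triple}
-\ln\sum_yW(y|X_1)^{1/2}W(y|X_2)^{1/4}W(y|X_3)^{1/4}\ge
\frac{d(X_1,X_2)+d(X_1,X_3)}2 .
\end{equation}
Equality at $(x,x,x')$ means that $W(\cdot|x')$ is a positive multiple of
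$W(\cdot|x)$ on the support of the latter. If equality holds at $(x',x',x)$
as well, the two rows coincide. Since $E>0$, not all the rows in use
coincide. So the mean of the left side of (\ref{triple}), which may be
infinite, exceeds $E$. Fix a finite number $E_3>E$ not exceeding this mean,
and put
\begin{equation}\label{kappa0}
\kappa_0=\min\left\{\frac{\Delta^2}{4E},\;
\frac{\Delta(E_3-E)}{\Delta+6E_3}\right\}.
\end{equation}

{P r o p o s i t i o n \,4}. {\it If $\kappa\le\kappa_0$, then $E+D$ is
attainable with any number $Q\ge3$ of labels.}

\medskip
{P r o o f}. The commands are pairs. Put $\lambda=2\kappa/\Delta$. By
(\ref{kappa0}) we have $\lambda<1/3$ and
\begin{equation}\label{three}
(1-\lambda)\lambda\Delta\ge\kappa,\qquad E\lambda^2\le\kappa,\qquad
(1-3\lambda)E_3\ge E+\kappa .
\end{equation}

We first describe one position of the block by random variables. Take
independent letters $C_a,C'_a$, $a=1,\ldots,Q$, with law $P$. Given these,
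take independent letters $R_{ak}$, $k\ne a$, with laws $\Gamma(\cdot|C_k)$.
Label $a$, with estimate $q$, sends
$$
C_a\ \mbox{ with probability }1-\lambda,\qquad
R_{ak}\ \mbox{ with probability }\lambda q_{\{a,k\}},
$$
and $C'_a$ with the remaining probability. It makes this choice with its own
independent selector, which is uniform on $\{1,\ldots,L\}$. The
probabilities are thereby realized to within $O(1/L)$.

The letters and selectors together form a random column with finitely many
values, and its law does not depend on the estimates. In the actual block
each value occupies $\lfloor N\cdot(\mbox{its probability})\rfloor$
positions. In the remaining positions all labels send the same letter. The
code is thus deterministic. The contribution of a position to $NJ$ is
nonnegative, so the bounds below hold for $J$ up to errors that vanish,
uniformly in the estimates, as $N\to\infty$ and then $L\to\infty$.

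Let $e=\{a,b\}$ and $\mu=\pi_e$, and write $q=q_a$, $q'=q_b$. Then $J$ is the
mean distance between the letters sent by $a$ and $b$. The two letters
chosen are independent with law $P$, and have mean distance $E$, except in
the following cases:

1) they are $(R_{ab},C_b)$ or $(C_a,R_{ba})$, with mean distance $E+\Delta$;

2) they are $(R_{ak},R_{bk})$ for some $k\ne a,b$, with mean distance at
least $0$.

\noindent Therefore, by (\ref{three}),
$$
J\ge E+(1-\lambda)\lambda\Delta(q_e+q'_e)-E\lambda^2\sum_{k\ne a,b}
q_{\{a,k\}}q'_{\{b,k\}}
\ge E+\kappa(q_e+q'_e)-\frac\kappa2\big(\|q\|^2+\|q'\|^2\big).
$$
On the other hand, (\ref{cost}) gives
$$
\frac{c_e(q)+c_e(q')}2\ge D-\kappa(q_e+q'_e)+
\frac\kappa2\big(\|q\|^2+\|q'\|^2\big).
$$
So the bracket in (\ref{basic}) is at least $E+D$.

Now let $\mu$ be a triple. With probability at least $1-3\lambda$, all three
labels send their letters $C_a$. Hence
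$J\ge(1-3\lambda)E_3\ge E+\kappa\ge E+D$ for any estimates. It remains to
apply (\ref{basic}) and Lemma 2. $\qquad\triangle$

\sect{\S\,6. Upper bounds. Proof of Theorems 1 and 2}

For a discrete forward channel we use Berlekamp's zero-rate bound
\cite[Theorem 4 and its proof]{SGB}; see also \cite{BD}. It states that for
every $\varepsilon>0$ there is $Q$ such that, for all large $n$, any $Q$
input words of length $n$ include two words $\bx,\bx'$ with
\begin{equation}\label{berl}
\phi(s):=-\sum_{t=1}^n\ln\sum_yW(y|x_t)^{1-s}W(y|x'_t)^s\le n(E+\varepsilon),
\qquad0<s<1 .
\end{equation}

{P r o p o s i t i o n \,5}. {\it For all the channels considered,
$F\le E+D$, and the same bound holds at every positive rate. For the
Gaussian forward channel we also have $F\le A/2$ and
$F(M)\le AM/(4(M-1))+D$.}

\medskip
{P r o o f}. We first choose a law $\nu$ for the feedback outputs. For the
Gaussian link let $\nu={\cal N}(0,1)$. For a discrete link let
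$\nu(z)=e^U\prod_uV(z|u)^{P^*(u)}$, where $P^*$ attains $U$. The optimality
conditions for $P^*$ say that the Kullback--Leibler divergence of $\nu$ from
$V(\cdot|u)$ is at most $U$ for every $u$. In both cases these divergences,
summed over all uses of the link, are at most $nD$, whatever the receiver
sends.

Take any transmission method and keep $Q$ of its messages. A sequence $\bz$
of feedback outputs determines an input word $\bx_i(\bz)$ for each message
$i$. We claim that for each $\bz$ there are two messages $i,j$ and output
laws $T_t$ with the following property. The divergences of $T_t$ from
$W(\cdot|x_{it})$ add up to at most $nE'$, and so do the divergences from
$W(\cdot|x_{jt})$. The constant $E'$ is given below.

In the Gaussian case, averaging over pairs gives $i,j$ with
$\|\bx_i-\bx_j\|^2\le2nAQ/(Q-1)$. Take
$T_t={\cal N}((x_{it}+x_{jt})/2,1)$. Both sums equal $\|\bx_i-\bx_j\|^2/8$,
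so the claim holds with $E'=AQ/(4(Q-1))$.

In the discrete case take the pair from (\ref{berl}). Let $T_t(y)$ be
proportional to $W(y|x_{it})^{1-s}W(y|x_{jt})^s$ on the common support of
the two rows. The two sums are $\phi(s)-s\phi'(s)$ and
$\phi(s)+(1-s)\phi'(s)$. At a maximum point of $\phi$, extended continuously
to $[0,1]$, both are at most $\max\phi$. Since $|\phi''|=O(n)$, we may move
$s$ to a fixed finite grid. The claim then holds with $E'=E+2\varepsilon$.

The number of possible choices of $(i,j)$, or of $(i,j,s)$, does not depend
on $n$. Let $\bz$ have independent coordinates with law $\nu$. Then one
choice works on an event $\Omega$ of probability at least $c>0$, where $c$
does not depend on $n$. Fix this choice.

Define a law ${\bf T}$ of $(\by,\bz)$ in time order. Each feedback output is
drawn from $\nu$, and each $y_t$ is drawn from $T_t$. This is possible
because $T_t$ depends only on earlier feedback outputs. Let ${\bf P}_i$ be
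the true law under message $i$. Then $\ln(d{\bf T}/d{\bf P}_i)$ is a sum of
one term for each use of each channel.

Under ${\bf T}$, the conditional means of these terms are the divergences
above. On $\Omega$ they add up to at most $n(E'+D)$. The remainder is a
martingale with variance $O(n)$; for Gaussian links this follows from
(\ref{energy}). The same is true for $j$. By Chebyshev's inequality, for
large $n$ there is an event of ${\bf T}$-probability at least $c/2$ on which
both log-likelihood ratios are at most $n(E'+D+\varepsilon)$. At each point
of this event the decision differs from $i$ or from $j$. Hence
$$
{\bf P}_i\{\mbox{error}\}+{\bf P}_j\{\mbox{error}\}\ge
\frac c2\,e^{-n(E'+D+\varepsilon)} .
$$
This proves the bounds that contain $D$: take $Q=M$ if $M$ is fixed, and $Q$
large otherwise.

The bound $A/2$, known from \cite{Pin}, follows in the same way. Under
${\bf T}$ let the $y_t$ be independent ${\cal N}(0,1)$ variables, and let the
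feedback link work normally. For every message the divergences then add up
to at most $nA/2$. $\qquad\triangle$

\medskip
{P r o o f \,of \,T h e o r e m \,2}. The upper bound is Proposition 5. For
$\kappa\le\kappa_0$ the lower bound follows from Propositions 1, 2 and 4. If
$\kappa>\kappa_0$, use only the fraction $\kappa_0/\kappa$ of the feedback
energy, or of the feedback uses in each block. This multiplies both $D$ and
$\kappa$ by that fraction. $\qquad\triangle$

\medskip
{P r o o f \,of \,T h e o r e m \,1}. Part a) is Theorem 2 with
$D=\kappa=B/2$ and $\kappa_0=A/5$, combined with the bound $F\le A/2$. Part
b) follows from Propositions 1, 3 and 5. $\qquad\triangle$

\medskip
Part a) of the Corollary holds because the reliability function without
feedback never exceeds $E$, while the lower bound in (\ref{th2}) does. In
part b), $U=-\ln(2\sqrt{p_1(1-p_1)})$, and $\kappa\to0$ as $p_1\to1/2$. In
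part c), the choice $A=5P/7$, $B=2P/7$ gives $F=9P/28$, and the upper bound
in (\ref{th1a}) is at most $P/3$.

\begin{thebibliography}{99}

\bibitem{Sh} C. E. Shannon, Probability of error for optimal codes in a
Gaussian channel, {\it Bell Syst. Tech. J.}, vol. 38, 1959.

\bibitem{Pin} M. S. Pinsker, The probability of error in block transmission
in a memoryless Gaussian channel with feedback, {\it Probl. Inf. Transm.},
vol. 4, no. 4, 1968.

\bibitem{BY08} M. V. Burnashev and H. Yamamoto, On the zero-rate error
exponent for a BSC with noisy feedback, {\it Probl. Inf. Transm.}, vol. 44,
no. 3, 2008.

\bibitem{BY12} M. V. Burnashev and H. Yamamoto, On reliability function of
Gaussian channel with noisy feedback: zero transmission rate, {\it Probl.
Inf. Transm.}, vol. 48, no. 3, 2012; arXiv:1208.2786.

\bibitem{BY14} M. V. Burnashev and H. Yamamoto, On using feedback in a
Gaussian channel, {\it Probl. Inf. Transm.}, vol. 50, no. 3, 2014;
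arXiv:1501.04887.

\bibitem{XK} Y. Xiang and Y.-H. Kim, Gaussian channel with noisy feedback
and peak energy constraint, {\it IEEE Trans. Inf. Theory}, vol. 59, 2013;
arXiv:1108.3571.

\bibitem{KLW} Y.-H. Kim, A. Lapidoth and T. Weissman, Error exponents for
the Gaussian channel with active noisy feedback, {\it IEEE Trans. Inf.
Theory}, vol. 57, no. 3, 2011; arXiv:0909.4203.

\bibitem{PD} K. Palacio-Baus and N. Devroye, Achievable error exponents of
one-way and two-way AWGN channels, arXiv:1901.06441.

\bibitem{SGB} C. E. Shannon, R. G. Gallager and E. R. Berlekamp, Lower
bounds to error probability for coding on discrete memoryless channels. II,
{\it Information and Control}, vol. 10, 1967.

\bibitem{Uml} F. Girardi, A. Oufkir, B. Regula, M. Tomamichel, M. Berta and
L. Lami, Umlaut information, arXiv:2503.18910.

\bibitem{Ber} E. R. Berlekamp, {\it Block Coding with Noiseless Feedback},
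Ph.D. thesis, MIT, 1964.

\bibitem{Bl} D. Blackwell, An analog of the minimax theorem for vector
payoffs, {\it Pacific J. Math.}, vol. 6, 1956.

\bibitem{Car} C. Carlson, A. Kolla, R. Li, N. Mani, B. Sudakov and
L. Trevisan, Lower bounds for Max-Cut in $H$-free graphs via semidefinite
programming, {\it SIAM J. Discrete Math.}, vol. 35, 2021.

\bibitem{EKSZ} K. Efremenko, G. Kol, R. R. Saxena and Z. Zhang, Binary codes
with resilience beyond $1/4$ via interaction, {\it Proc. IEEE FOCS}, 2022.

\bibitem{BD} M. Bondaschi and M. Dalai, A revisitation of low-rate bounds on
the reliability function of discrete memoryless channels for list decoding,
arXiv:1912.04411.

\end{thebibliography}

\end{document}
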